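\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\fa}{\mathbf{f}}
\newcommand{\KQ}{\mathcal{K}_{\mathcal{Q}}}
\newcommand{\lexc}{\le_{\mathrm{exc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Counting Proof of the Second Main Theorem\\ for Moving Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $f$ be a nonconstant holomorphic curve in $\PP^n(\C)$ and let $D_1,\ldots,D_q$ be slowly moving hypersurfaces in $m$-subgeneral position, none of which contains $f$. Yan and Yu proved a second main theorem in this setting with no nondegeneracy assumption on $f$. We give a short proof of their theorem. It reduces the problem to moving hyperplanes by counting how often each defining polynomial occurs in a basis of monomials. Apart from linear algebra, the only algebraic tool is the Nullstellensatz over $\C$.

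\section{Introduction}

Nevanlinna asked whether his second main theorem survives when the target values are allowed to be functions of slow growth. Osgood \cite{Os} and Steinmetz \cite{St} showed that it does. Below, $\lexc$ denotes an inequality valid for all $r>0$ outside a set of finite Lebesgue measure.

\begin{thmx}[Osgood, Steinmetz]\label{thmA}
If $f$ is a nonconstant meromorphic function and $a_1,\ldots,a_q$ are distinct meromorphic functions with $T_{a_j}(r)=o(T_f(r))$, then for every $\varepsilon>0$,
$$\sum_{j=1}^q m_f(r,a_j)\lexc(2+\varepsilon)T_f(r).$$
\end{thmx}

We fix some notation for the higher dimensional versions. Let $f:\C\to\PP^n(\C)$ be holomorphic, with reduced representation $\fa=(f_0,\ldots,f_n)$. Put $\|\fa\|=\max_i|f_i|$ and
$$T_f(r)=\int_0^{2\pi}\log\|\fa(re^{i\theta})\|\frac{d\theta}{2\pi}.$$
A \textbf{moving hypersurface} $D$ of degree $d$ is given by a form $Q=\sum_{|I|=d}a_I\x^I$ in $\x=(x_0,\ldots,x_n)$, whose coefficients are entire functions with no common zero. It is \textbf{slowly moving} with respect to $f$ if the curve $[\cdots:a_I:\cdots]$ has characteristic $o(T_f(r))$. When $Q(\fa)\not\equiv0$, we write $\|Q\|=\max_I|a_I|$ and
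$$\lambda_Q(\fa)=\log\frac{\|\fa\|^d\|Q\|}{|Q(\fa)|},\qquad
m_f(r,D)=\int_0^{2\pi}\lambda_Q(\fa)(re^{i\theta})\frac{d\theta}{2\pi}.$$

Consider moving hypersurfaces $D_1,\ldots,D_q$ given by forms $\mathcal Q=\{Q_1,\ldots,Q_q\}$ of degrees $d_1,\ldots,d_q$. They are in \textbf{$m$-subgeneral position} ($m\ge n$) if, for some $z_0\in\C$, no $m+1$ of the hypersurfaces $D_j(z_0)$ have a common point. The case $m=n$ is called \textbf{general position}. Let $\KQ$ be the field generated over $\C$ by the ratios of the nonzero coefficients of each $Q_j$. The curve $f$ is \textbf{linearly} (resp.\ \textbf{algebraically}) \textbf{nondegenerate over $\KQ$} if no nonzero linear (resp.\ homogeneous) polynomial over $\KQ$ vanishes identically at $\fa$.

Cartan's conjecture on nonconstant curves and hyperplanes was settled by Nochka \cite{No}, and Ru and Stoll \cite{RS} extended it to moving hyperplanes.

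\begin{thmx}[Ru--Stoll]\label{thmB}
Suppose that $f$ is nonconstant and that $D_1,\ldots,D_q$ are slowly moving hyperplanes in general position with $Q_j(\fa)\not\equiv0$. Then for every $\varepsilon>0$,
$$\sum_{j=1}^q m_f(r,D_j)\lexc(2n+\varepsilon)T_f(r).$$
\end{thmx}

Eremenko and Sodin \cite{ES} obtained the constant $2n$ for fixed hypersurfaces, and for moving ones under a stronger growth restriction. For algebraically nondegenerate curves, Ru's theorem \cite{Ru04} on fixed hypersurfaces was carried over to moving targets by Dethloff and Tan \cite{DT1} (for $m=n$) and by Quang \cite{Q18}.

\begin{thmx}[Dethloff--Tan, Quang]\label{thmC}
Suppose that $D_1,\ldots,D_q$ are slowly moving hypersurfaces in $m$-subgeneral position and that $f$ is algebraically nondegenerate over $\KQ$. Then for every $\varepsilon>0$,
$$\sum_{j=1}^q\frac1{d_j}m_f(r,D_j)\lexc\big((m-n+1)(n+1)+\varepsilon\big)T_f(r).$$
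\end{thmx}

Yan and Yu \cite{YY} removed the nondegeneracy assumption. The purpose of this paper is to give a simpler proof of their result.

\begin{main}[Yan--Yu]
Let $f:\C\to\PP^n(\C)$ be a nonconstant holomorphic curve. Suppose that $D_1,\ldots,D_q$ are slowly moving with respect to $f$, lie in $m$-subgeneral position, and satisfy $Q_j(\fa)\not\equiv0$ for all $j$. Put $\mu=\min\{n,m/2\}$. Then for every $\varepsilon>0$,
\begin{equation}\label{eq:main}
\sum_{j=1}^q\frac1{d_j}m_f(r,D_j)\lexc\big((m-\mu+1)(\mu+1)+\varepsilon\big)T_f(r).
\end{equation}
\end{main}

The proof in \cite{YY} attaches to $f$ a variety over $\KQ$ and compares it with its specializations. It then replaces the $Q_j$ by suitable linear combinations, following Quang \cite{Q19}, and computes the graded pieces of the multi-index filtration of Dethloff and Tan \cite{DT2}. Xie and Cao \cite{XC} refine the constant with the same filtration. Quang \cite{Q22} proves a more general theorem by specialization and the Chow weight estimates of Evertse and Ferretti \cite{EF}. His theorem and method underlie the better constants found under a B\'ezout hypothesis in \cite{CY,QC}. For fixed divisors on an $n$-dimensional variety and Zariski dense curves, Ru and Wang \cite{RW} have recently reached the sharp constant $2m-n+1$. They estimate Hilbert weights by decomposing the standard monomials of an initial ideal, and then use a convexity argument.

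We do not improve the constant in \eqref{eq:main}, but we need none of these constructions. Fix $m+1$ of the hypersurfaces, normalized to have the same degree, and let $g_j$ be their equations evaluated at $\fa$. The space of forms of a given large degree in $\fa$ has a basis of monomials in the $g_j$, up to factors of bounded degree. Choose the basis so that one prescribed $g_i$ occurs as often as possible, say $S$ times in all. No other $g_j$ can occur more than $S$ times, and the total number of occurrences is known. These facts (Lemma \ref{lem:count}) already give the constant in \eqref{eq:main}.

\begin{remark}\rm
The general plan, to apply the theorem for hyperplanes to a basis that depends on the point, comes from \cite{CZ1,EF,Ru04,DT1}. Bases adapted to the powers of one divisor, and the resulting sum of dimensions $S$, are familiar from Corvaja--Zannier \cite{CZ2} and Ru--Vojta \cite{RV}. Total exponents of monomial bases are what the Hilbert weights of \cite{EF} measure, and the closest estimate that we know is \cite[Lemma 2.1]{RW}. Our contribution is to use $S$ as an \emph{upper} bound for all the other exponents, in place of lower bounds from algebraic geometry.
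\end{remark}

\section{Preliminaries on small functions and moving hyperplanes}

From now on, $f$ and $\mathcal Q$ are as in the Main Theorem, and $K=\KQ$. Every $a\in K$ satisfies $T_a(r)=o(T_f(r))$.

Call a real function $\eta$, defined off a discrete subset of $\C$, \textbf{negligible} if $\int_0^{2\pi}|\eta(re^{i\theta})|\,d\theta=o(T_f(r))$. Constants are negligible, and so is $\log|a|$ for $a\in K\setminus\{0\}$, by the first main theorem. Finite linear combinations and maxima of negligible functions are negligible. We write $u\preceq v$ if $u\le v+\eta$ off a discrete set for some negligible $\eta$.

For $\nu\ge1$, let $U_\nu$ be the $K$-vector space of meromorphic functions spanned by the monomials $\fa^I$ with $|I|=\nu$. Then $1\le\dim U_\nu\le\binom{\nu+n}{n}$, and the triangle inequality gives
\begin{equation}\label{eq:size}
\log|u|\preceq\nu\log\|\fa\|\qquad\text{for each }u\in U_\nu\setminus\{0\}.
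\end{equation}

Our analytic input is the one used in \cite{YY}, the general form of Cartan's theorem for moving hyperplanes.

\begin{thmx}[{\cite[Theorem A4.2.1]{Ru01}}]\label{thmD}
Let $F:\C\to\PP^{M-1}(\C)$ be a nonconstant holomorphic curve with reduced representation $\mathbf F$. Let $\mathcal L$ be a finite set of linear forms defining hyperplanes that move slowly with respect to $F$, and assume that $F$ is linearly nondegenerate over $\mathcal K_{\mathcal L}$. Then for every $\varepsilon>0$,
$$\int_0^{2\pi}\max_{E}\sum_{L\in E}\lambda_L(\mathbf F)(re^{i\theta})\frac{d\theta}{2\pi}\lexc(M+\varepsilon)T_F(r),$$
where $E$ runs over the subsets of $\mathcal L$ that are linearly independent over $\mathcal K_{\mathcal L}$.
\end{thmx}

We restate it in terms of $U_\nu$.

\begin{lemma}\label{lem:cartan}
Let $\mathcal B$ be a finite set of bases of $U_\nu$. Then for every $\delta>0$,
$$\int_0^{2\pi}\max_{B\in\mathcal B}\sum_{b\in B}\log\frac{\|\fa\|^\nu}{|b|}(re^{i\theta})\frac{d\theta}{2\pi}\lexc(\nu\dim U_\nu+\delta)T_f(r).$$
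\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:cartan}}]
Choose a basis $\Phi=(\phi_1,\ldots,\phi_M)$ of $U_\nu$ among the monomials $\fa^I$, and write each $f_i^\nu$ as a $K$-linear combination of the $\phi_t$. This shows that
$$\log\|\Phi\|\le\nu\log\|\fa\|\preceq\log\|\Phi\|.$$
As the $f_i$ have no common zero, it also shows that a common zero of the $\phi_t$ of order $k$ is a pole of order at least $k$ of one of the coefficients used. So these common zeros have counting function $o(T_f(r))$. By Jensen's formula, the curve $F=[\phi_1:\cdots:\phi_M]$ satisfies $T_F(r)=\nu T_f(r)+o(T_f(r))$. In particular $F$ is nonconstant, and the elements of $K$ are small with respect to $F$. By construction, $F$ is linearly nondegenerate over $K$.

Write each $b\in B\in\mathcal B$ as $L_b(\Phi)$, where $L_b$ is a linear form over $K$. The forms $L_b$, $b\in B$, are linearly independent, and
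$$\log\frac{\|\fa\|^\nu}{|b|}\preceq\log\frac{\|\Phi\|\,\|L_b\|}{|L_b(\Phi)|}.$$
The right side does not change when $\Phi$ or $L_b$ is multiplied by a nonzero meromorphic function. It is therefore the Weil function of $F$ for the slowly moving hyperplane $L_b=0$, and Theorem \ref{thmD} applies.
\end{proof}

\section{Proof of the Main Theorem}

If $q\le m$, the first main theorem bounds the left side of \eqref{eq:main} by $mT_f(r)+o(T_f(r))$. This suffices, because $(m-\mu+1)(\mu+1)\ge m+1$. So assume $q\ge m+1$. The letter $J$ will always denote a subset of $\{1,\ldots,q\}$ with $m+1$ elements.

Let $d$ be a common multiple of $d_1,\ldots,d_q$. Divide $Q_j$ by one of its nonzero coefficients to obtain a form $\widetilde Q_j$ over $K$, and set
$$g_j=\widetilde Q_j(\fa)^{d/d_j}\in U_d\setminus\{0\},\qquad\lambda_j=\log^+\frac{\|\fa\|^d}{|g_j|}\ge0.$$
By \eqref{eq:size}, replacing $\log^+$ by $\log$ changes $\lambda_j$ by a negligible function. Since $\log\|\widetilde Q_j\|$ is negligible too,
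\begin{equation}\label{eq:prox}
\frac1{d_j}m_f(r,D_j)=\frac1d\int_0^{2\pi}\lambda_j(re^{i\theta})\frac{d\theta}{2\pi}+o(T_f(r)).
\end{equation}

Subgeneral position enters only through the following standard fact.

\begin{lemma}\label{lem:null}
There is an integer $s\ge1$ such that, for every $J$,
$$U_{\nu+d}=\sum_{j\in J}g_jU_\nu\quad\text{for all }\nu\ge s,\qquad\text{and}\qquad\min_{j\in J}\lambda_j\preceq0.$$
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:null}}]
Consider the map $(A_j)_{j\in J}\mapsto\sum_{j\in J}A_jQ_j^{d/d_j}$ from tuples of forms of degree $\nu$ to forms of degree $\nu+d$. In the monomial bases its matrix has entire entries. The forms $Q_j(z_0)$, $j\in J$, have no common zero in $\PP^n(\C)$. By the Nullstellensatz, the matrix therefore has full row rank at $z_0$ for all $\nu\ge s$, where $s$ can be chosen independently of $J$. So one of its maximal minors is not identically zero.

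Replacing $Q_j$ by $\widetilde Q_j$ rescales the columns and brings all entries into $K$. Hence every form of degree $\nu+d$ over $K$ equals $\sum_{j\in J}A_j\widetilde Q_j^{d/d_j}$ for some forms $A_j$ of degree $\nu$ over $K$. Substituting $\x=\fa$ gives the first assertion.

In particular, each $f_i^{s+d}$ lies in $\sum_{j\in J}g_jU_s$. By \eqref{eq:size},
$$(s+d)\log\|\fa\|\preceq s\log\|\fa\|+\max_{j\in J}\log|g_j|,$$
which gives the second assertion.
\end{proof}

For $k\ge0$ and $N\ge1$, put
$$V_k=U_{s+kd},\qquad h_k=\dim_KV_k,\qquad S_N=h_0+\cdots+h_{N-1},\qquad\kappa_N=\frac{Nh_N}{S_N}.$$
The next lemma is the main step.

\begin{lemma}\label{lem:count}
Let $N\ge1$ and $i\in J$. Then $V_N$ has a basis $B_{J,i}$ consisting of products
\begin{equation}\label{eq:mono}
\fa^I\prod_{j\in J}g_j^{\alpha_j},\qquad|I|=s,\quad\sum_{j\in J}\alpha_j=N,
\end{equation}
such that, if $\omega_j$ denotes the sum of the exponents $\alpha_j$ over this basis,
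$$\omega_i=S_N,\qquad\omega_j\le S_N\ \ (j\in J),\qquad\sum_{j\in J}\omega_j=\kappa_NS_N.$$
\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{lem:count}}]
By repeated use of Lemma \ref{lem:null}, the space $g_i^kV_{N-k}$ is spanned by the products \eqref{eq:mono} with $\alpha_i\ge k$. Choose a basis of $g_i^NV_0$ among its spanning products, and extend it step by step in the same way along the chain
$$g_i^NV_0\subset g_i^{N-1}V_1\subset\cdots\subset g_iV_{N-1}\subset V_N.$$
Each basis element keeps the exponents with which it was chosen.

Let $j\in J$ and $1\le k\le N$. The basis elements with $\alpha_j\ge k$ are linearly independent and lie in $g_j^kV_{N-k}$. This space has dimension $h_{N-k}$, because $g_j\not\equiv0$. So there are at most $h_{N-k}$ such elements, and for $j=i$ there are exactly $h_{N-k}$ by construction. Summing over $k$ gives $\omega_j\le S_N$ and $\omega_i=S_N$. Finally, each of the $h_N$ basis elements contributes $N$ to $\sum_j\omega_j$.
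\end{proof}

Fix $N$, and write $S=S_N$ and $\kappa=\kappa_N$. Lemma \ref{lem:count} shows that $\kappa\le m+1$. Given $z\in\C$ outside a discrete set, let $J$ index the $m+1$ largest of the numbers $\lambda_j=\lambda_j(z)$, and let $i\in J$ index the largest one. Take the basis $B_{J,i}$. The numbers $S-\omega_j$, $j\in J$, are nonnegative with sum $(m+1-\kappa)S$, and $S\lambda_i=\omega_i\lambda_i\le\sum_{j\in J}\omega_j\lambda_j$. Hence
\begin{align}
S\sum_{j\in J}\lambda_j&=\sum_{j\in J}\omega_j\lambda_j+\sum_{j\in J}(S-\omega_j)\lambda_j\nonumber\\
&\le\sum_{j\in J}\omega_j\lambda_j+(m+1-\kappa)S\lambda_i\ \le\ (m+2-\kappa)\sum_{j\in J}\omega_j\lambda_j.\label{eq:key}
\end{align}
Each $\lambda_j$ with $j\notin J$ is at most the minimum of those indexed by $J$, which is bounded by a negligible function by Lemma \ref{lem:null}. Moreover $|\fa^I|\le\|\fa\|^s$ in \eqref{eq:mono}, so
$$\sum_{j\in J}\omega_j\lambda_j\preceq\sum_{b\in B_{J,i}}\log\frac{\|\fa\|^{s+Nd}}{|b|}.$$
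There are only finitely many pairs $(J,i)$, so one negligible function serves for all of them. Thus \eqref{eq:key} yields
$$S\sum_{j=1}^q\lambda_j\preceq(m+2-\kappa)\max_{(J,i)}\sum_{b\in B_{J,i}}\log\frac{\|\fa\|^{s+Nd}}{|b|}.$$
Integrate over $|z|=r$, apply Lemma \ref{lem:cartan} with $\nu=s+Nd$, divide by $dS$, and use \eqref{eq:prox}. Since $h_N/S=\kappa_N/N$, we obtain, for every $N\ge1$ and $\delta>0$,
\begin{equation}\label{eq:levelN}
\sum_{j=1}^q\frac1{d_j}m_f(r,D_j)\lexc\left(\kappa_N(m+2-\kappa_N)\Big(1+\frac{s}{Nd}\Big)+\delta\right)T_f(r).
\end{equation}

It remains to choose $N$. We claim that $t:=\liminf_{N\to\infty}\kappa_N\le n+1$. Otherwise there is $\gamma>n+1$ such that
$$\frac{S_{N+1}}{S_N}=1+\frac{\kappa_N}{N}\ge1+\frac{\gamma}{N}\quad\text{for all large }N,$$
so that $\log S_N\ge\gamma\log N-O(1)$. This is impossible, since $h_k\le\binom{s+kd+n}{n}$ gives $S_N=O(N^{n+1})$.

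Along a sequence of $N$ with $\kappa_N\to t$, the coefficient in \eqref{eq:levelN} tends to $t(m+2-t)+\delta$. On the interval $[0,n+1]$, the function $x(m+2-x)$ is largest at $x=\min\{n+1,\,m/2+1\}=\mu+1$, where it equals $(m-\mu+1)(\mu+1)$. Taking $\delta=\varepsilon/2$ and one sufficiently large $N$ in this sequence proves the Main Theorem. \qed

\medskip

Inequality \eqref{eq:levelN} also contains the refinement \cite[Theorem 3.1]{YY}, which takes into account how degenerate $f$ is.

\begin{defi}[\cite{YY}]
Let $\mathfrak p\subset K[x_0,\ldots,x_n]$ be the ideal generated by the forms that vanish identically at $\fa$. The curve $f$ is \textbf{$\ell$-nondegenerate} over $K$ if the projective variety defined by $\mathfrak p$ has dimension $\ell$.
\end{defi}

\begin{theorem}[Yan--Yu]\label{thm:ell}
In the situation of the Main Theorem, suppose that $f$ is $\ell$-nondegenerate over $\KQ$. Then for every $\varepsilon>0$,
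$$\sum_{j=1}^q\frac1{d_j}m_f(r,D_j)\lexc\big((m-\ell+1)(\ell+1)+\varepsilon\big)T_f(r).$$
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{thm:ell}}]
Since $0\le\ell\le n\le m$, the case $q\le m$ again follows from the first main theorem. Let $q\ge m+1$. We have $U_\nu\cong K[x_0,\ldots,x_n]_\nu/\mathfrak p_\nu$. By Hilbert's theorem \cite[Chapter VII, Theorems 41 and 42]{ZS}, the dimension of this space agrees for large $\nu$ with a polynomial of degree $\ell$. Hence $h_N\sim cN^\ell$ and $S_N\sim cN^{\ell+1}/(\ell+1)$ for some $c>0$, so $\kappa_N\to\ell+1$. Now take $N$ large in \eqref{eq:levelN}.
\end{proof}

The case $\ell=n$ of Theorem \ref{thm:ell} is Theorem \ref{thmC}, which was not used in the proof.

\begin{thebibliography}{99}

\bibitem{CY} Cai, Qili; Yang, Chin-Jui. The second main theorem with moving hypersurfaces in subgeneral position. arXiv:2501.00833.

\bibitem{CZ1} Corvaja, Pietro; Zannier, Umberto. On a general Thue's equation. Amer. J. Math. 126 (2004), 1033--1055.

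\bibitem{CZ2} Corvaja, Pietro; Zannier, Umberto. On integral points on surfaces. Ann. of Math. (2) 160 (2004), 705--726.

\bibitem{DT1} Dethloff, Gerd; Tan, Tran Van. A second main theorem for moving hypersurface targets. Houston J. Math. 37 (2011), 79--111.

\bibitem{DT2} Dethloff, Gerd; Tan, Tran Van. Holomorphic curves into algebraic varieties intersecting moving hypersurface targets. arXiv:1503.08801.

\bibitem{ES} Eremenko, A. E.; Sodin, M. L. Distribution of values of meromorphic functions and meromorphic curves from the standpoint of potential theory. St. Petersburg Math. J. 3 (1992), 109--136.

\bibitem{EF} Evertse, Jan-Hendrik; Ferretti, Roberto. Diophantine inequalities on projective varieties. Int. Math. Res. Not. 2002, no. 25, 1295--1330.

\bibitem{No} Nochka, E. I. On the theory of meromorphic curves. Dokl. Akad. Nauk SSSR 269 (1983), 547--552.

\bibitem{Os} Osgood, Charles F. Sometimes effective Thue--Siegel--Roth--Schmidt--Nevanlinna bounds, or better. J. Number Theory 21 (1985), 347--389.

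\bibitem{Q19} Quang, Si Duc. Degeneracy second main theorems for meromorphic mappings into projective varieties with hypersurfaces. arXiv:1610.03951.

\bibitem{Q18} Quang, Si Duc. Second main theorem for meromorphic mappings with moving hypersurfaces in subgeneral position. arXiv:1610.08456.

\bibitem{Q22} Quang, Si Duc. Meromorphic mappings into projective varieties with arbitrary families of moving hypersurfaces. J. Geom. Anal. 32 (2022), Paper No. 52.

\bibitem{QC} Quang, Si Duc; Chi, Nguyen Linh. Meromorphic mappings into projective varieties intersecting arbitrary families of moving hypersurfaces. arXiv:2605.26034.

\bibitem{Ru01} Ru, Min. Nevanlinna theory and its relation to Diophantine approximation. World Scientific, River Edge, NJ, 2001.

\bibitem{Ru04} Ru, Min. A defect relation for holomorphic curves intersecting hypersurfaces. Amer. J. Math. 126 (2004), 215--226.

\bibitem{RS} Ru, Min; Stoll, Wilhelm. The Cartan conjecture for moving targets. Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991, 477--508.

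\bibitem{RV} Ru, Min; Vojta, Paul. A birational Nevanlinna constant and its consequences. Amer. J. Math. 142 (2020), 957--991.

\bibitem{RW} Ru, Min; Wang, Zhe. The Nochka--Cartan theorem for divisors on projective varieties. arXiv:2612.27923.

\bibitem{St} Steinmetz, Norbert. Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes. J. Reine Angew. Math. 368 (1986), 134--141.

\bibitem{XC} Xie, Libing; Cao, Tingbin. Second main theorem for holomorphic curves into algebraic varieties intersecting moving hypersurfaces targets. arXiv:1908.05844.

\bibitem{YY} Yan, Qiming; Yu, Guangsheng. Cartan's conjecture for moving hypersurfaces. Math. Z. 292 (2019), no. 3--4; arXiv:1706.05896.

\bibitem{ZS} Zariski, Oscar; Samuel, Pierre. Commutative algebra, Vol. II. Van Nostrand, Princeton, 1960.

\end{thebibliography}
\end{document}
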